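# Realizable sets of conditional states in qudit-qubit systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which convex subsets of the Bloch ball can be the set of conditional qubit states of a qudit-qubit system. Every such set is a joint numerical range of three Hermitian matrices, and we ask when the converse holds. Full-rank states yield exactly the numerical ranges that contain no pure state. Separable states, and states with positive partial transpose, yield exactly those whose pure states are corners. For numerical ranges that touch the Bloch sphere with a nondegenerate top eigenvalue, we prove a necessary and sufficient condition that is local at the contact points and is strictly stronger than isotropy of the curvature. It classifies all convex hulls of finitely many ellipsoids, and more generally of generic smooth numerical ranges.

## I. Introduction

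A measurement on one part of a correlated system prepares the other part in a conditional state. For two qubits, the states that can be prepared in this way form the steering ellipsoid [2]. It is known which ellipsoids occur [3], and many that fit inside the Bloch ball do not. For instance, an ellipsoid other than the ball has at most two pure states [4], and a flat ellipse has none [5].

Less is known when the measured system is a qudit. Bilkis, Canosa, Rossignoli and Gigena [1] computed the set for mixtures of white noise with pure states of orthogonal qudit supports. They found convex hulls of solid ellipsoids, with cones and triangles as limit cases. In general the set is a joint numerical range [6], and such ranges have been classified for $3\times3$ matrices [7]. Channels with polytopic images were characterized in [8], and pure conditional states were recently related to entanglement and steering in [9]. These works do not determine which numerical ranges a physical state can produce. Testing a given triple of matrices is not enough, because an unphysical triple may have the same range as a larger physical one.

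Here we answer this question completely for full-rank states, for separable states and for states with positive partial transpose (PPT). Our main result treats sets that touch the sphere smoothly, and gives an exact criterion whenever the contact is nondegenerate. Its proof builds on the method by which Kummer and Netzer [10] represent hyperbolicity cones through Hermitian sums of squares. The new difficulty is to make the representation completely positive, which forces zeros along whole complex lines.

Section II contains the formalism, the separable case and a necessary condition valid for all states. Section III gives the criterion and its applications. Conclusions are drawn in Sec. IV, and the main construction is in the Appendix.

## II. Sets of conditional states

### A. Formalism

Let $\rho_{AB}$ be a qudit-qubit state, with $A$ restricted to the support of $\rho_A$, of dimension $d$. Define Hermitian matrices $\mathbf T=(T_1,T_2,T_3)$ by

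$$R=\rho_A^{-1/2}\rho_{AB}\,\rho_A^{-1/2}=\tfrac12\Big(1+\sum_iT_i\otimes\sigma_i\Big).\tag{1}$$

The outcome $|k\rangle\langle k|$ at $A$ leaves $B$ with Bloch vector $\langle\psi|\mathbf T|\psi\rangle$, where $\psi$ is the unit vector along $\rho_A^{1/2}|k\rangle$. The set of these Bloch vectors is convex for $d\ge3$ [11].

For an arbitrary Hermitian triple, we call the convex hull $K(\mathbf T)$ of these vectors a *numerical range*. Its support function $h(\mathbf n)$, $|\mathbf n|=1$, is the largest eigenvalue of $\mathbf n\cdot\mathbf T$. We call $K$ a *steering set* if $K=K(\mathbf T)$ for some triple, of any finite size, with $R\ge0$. Equivalently, $K$ is the image of a channel with qubit output.

Direct sums show that finite convex hulls of steering sets are steering sets, and they preserve separability. Passing to $\mathbf T\oplus\mathbf T\oplus\mathbf T$ also shows that each steering set is exactly the set of rank-one conditional states of some $\rho_{AB}$.

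From now on $K$ lies in the Bloch ball. A pure state $\mathbf v\in K$ is a *corner* if $h(\mathbf n)=\mathbf n\cdot\mathbf v$ for all $\mathbf n$ near $\mathbf v$. A vector mapped to a corner is a top eigenvector of $\mathbf n\cdot\mathbf T$ for all such $\mathbf n$, hence a joint eigenvector of $\mathbf T$ (compare [8]). Conversely, if all vectors mapped to $\mathbf v$ are joint eigenvectors, they split off as a direct summand. The range of the remainder then misses $\mathbf v$, so $\mathbf v$ is a corner.

### B. Separable and full-rank states

**Result 1.** *For a subset $K$ of the Bloch ball, the following are equivalent:*

*(a) $K$ is the steering set of a separable state;*

*(b) $K$ is the steering set of a PPT state;*

*(c) $K$ is a numerical range all of whose pure states are corners.*

*The steering sets of full-rank states are exactly the numerical ranges without pure states, and each comes from a full-rank separable state.*

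*Proof:* Clearly (a) implies (b). For (b)$\Rightarrow$(c) we use the mechanism noted in [9]. Let $\psi$ be mapped to a pure state, which we take as the basis vector $e_2$. Both $R$ and its partial transpose are positive and have zero expectation in $\psi\otimes e_1$, so both annihilate it. For the blocks of $R$ this gives $R_{11}\psi=R_{21}\psi=R_{12}\psi=0$, and hence $R_{22}\psi=\psi$. Thus $\psi$ is a joint eigenvector.

For (c)$\Rightarrow$(a), split off the corners, each of which comes from a product state. What remains is a triple of some size $d$ whose range lies in a ball of radius $r<1$. Let $\mathbf T^{(N)}$ be the mean of $N$ copies of $\mathbf T$, restricted to the symmetric subspace, of dimension $D$. It has the same support function as $\mathbf T$.

The Haar integral of $|\psi\rangle\langle\psi|^{\otimes(N+1)}$ is the normalized symmetric projector. Multiplying it by $T_i$ on one factor and tracing out that factor gives the standard identity (see [12])

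$$\mathbf T^{(N)}=D\!\int\! d\psi\;\mathbf r(\psi)\,|\psi\rangle\langle\psi|^{\otimes N},\qquad \mathbf r(\psi)=\frac{(N+d)\langle\psi|\mathbf T|\psi\rangle-\operatorname{Tr}\mathbf T}{N}.\tag{2}$$

Since $\operatorname{Tr}\mathbf T/d\in K(\mathbf T)$, we have $|\mathbf r|\le r(1+2d/N)<1$ for $N>2dr/(1-r)$. Then

$$\rho_{AB}=\int d\psi\,|\psi\rangle\langle\psi|^{\otimes N}\otimes\tfrac12\big(1+\mathbf r(\psi)\cdot\boldsymbol\sigma\big)\tag{3}$$

is separable, has full rank, and has the triple $\mathbf T^{(N)}$. Finally, a full-rank state has no pure conditional state. ∎

For example, a centered spheroid with semiaxes $a,a,c$ requires $2a\le1+c$ for two qubits. With a qudit, all values $a,c<1$ occur, even without entanglement.

### C. Pure conditional states of an arbitrary state

**Result 2.** *Let $K(\mathbf T)$ come from a state and differ from the full ball. Then it has at most $d$ pure states. If an eigenvalue $\lambda(\mathbf n)$ of $\mathbf n\cdot\mathbf T$ is real analytic near $\mathbf v$ and $\lambda(\mathbf v)=1$, then*

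$$1-\lambda(\mathbf n)=(1-\mathbf n\cdot\mathbf v)^m\,u(\mathbf n),\tag{4}$$

*where $m\ge1$ is an integer and $u$ is real analytic with $u(\mathbf v)>0$.*

*Proof:* Write $\frac12(1-\mathbf n\cdot\boldsymbol\sigma)=zz^\dagger$ with $z\in\mathbb C^2$. Then $\frac12(1-\mathbf n\cdot\mathbf T)=M(z)^\dagger M(z)$, where $M(z)\psi=R^{1/2}(\psi\otimes z)$ is linear in $z$. By the Cauchy–Binet formula, $\det(1-\mathbf n\cdot\mathbf T)$ is a sum of squared moduli of binary forms of degree $d$ in $z$.

If all these forms vanish identically, every pure state belongs to $K$. Otherwise the pure states of $K$ are the zeros of their greatest common divisor, so there are at most $d$ of them. In a complex coordinate $x$ centered at such a zero, the determinant is then $|x|^{2m'}$ times a positive analytic function.

Now $1-\lambda$ divides this determinant in the ring of convergent power series in $x$ and $\bar x$. By unique factorization it equals $x^m\bar x^l$ times a unit. It is real and nonnegative, so $l=m$ and the unit is positive. Since $1-\mathbf n\cdot\mathbf v=2|x|^2/(1+|x|^2)$, this is (4). ∎

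The case $d=2$ recovers the bound of [4].

## III. Sets tangent to the Bloch sphere

### A. Realizability criterion

We now show that (4) is the only obstruction at nondegenerate contacts. The given triple need not come from a state.

**Result 3.** *Let $K=K(\mathbf T)$ be a numerical range contained in the Bloch ball and different from it. Suppose that each pure state $\mathbf v\in K$ is a corner, or is such that $1$ is a simple eigenvalue of $\mathbf v\cdot\mathbf T$. Then $K$ is a steering set if and only if its support function $h$ satisfies (4) at every pure state of $K$.*

*Proof:* The hypothesis makes $h$ analytic near each pure state. Since $h(\mathbf n)$ is an eigenvalue for every triple with range $K$, necessity follows from Result 2. Sufficiency is proved in the Appendix. ∎

No assumption is made away from the contact points, so $K$ may have faces and other singularities there. If some contact is not a corner, Result 1 shows that every realization has a non-positive partial transpose.

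For a body of revolution touching the sphere only at its poles, $h$ depends only on $\mathbf n\cdot\mathbf v$ and (4) is automatic. Under the hypothesis of Result 3, every such body is therefore a steering set.

### B. Convex hulls of ellipsoids and ovals

Call $K$ an *oval* if $h(\mathbf n)$ is the largest root $s$ of an irreducible real form $P(s,\mathbf n)$ of degree at least two, with $P(1,\mathbf 0)\ne0$, whose roots are real and simple for all $\mathbf n\neq\mathbf 0$. Solid ellipsoids are ovals. So is a generic numerical range, since level crossings have codimension three.

For such a form, Ref. [10] (Theorem 1 and Sec. 1.2) constructs a Hermitian linear pencil that defines the cone $s\ge h(\mathbf n)$, is positive definite at $(1,\mathbf 0)$, and has a one-dimensional kernel at each nonzero boundary point. After normalization, this says that every oval is a numerical range with a simple top eigenvalue in all directions.

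**Result 4.** *Let $K$, different from the ball, be the convex hull of finitely many points, flat ellipses and ovals contained in the ball, none of which can be omitted. Then $K$ is a steering set if and only if the support function of each constituent satisfies (4) at its pure states. Points always qualify. A flat ellipse qualifies exactly when it avoids the sphere, and a solid ellipsoid exactly when all its contacts with the sphere are umbilic points.*

*Proof:* Sufficiency follows from Result 3 and direct sums.

For necessity, let a physical triple $\mathbf T$ have range $K$. The support function $h_i$ of each constituent equals $h$ on an open set. It is analytic on the sphere, except at the two normals of a flat ellipse, which cannot be contact directions. By analytic continuation, $\det(h_i(\mathbf n)-\mathbf n\cdot\mathbf T)$ vanishes identically, and Result 2 applies to $h_i$.

At a contact point, the Hessian of $1-h_i$ has eigenvalues $1-r_1$ and $1-r_2$, where $r_1,r_2$ are the principal radii of curvature. Equation (4) forces $r_1=r_2$. This excludes flat ellipses, for which $r_1>0=r_2$.

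Conversely, a solid ellipsoid is the range of a $2\times2$ triple $\mathbf T'$ with simple eigenvalues. The function $(1+|x|^2)^2\det(1-\mathbf n\cdot\mathbf T')$ is a nonzero nonnegative polynomial of degree at most two in each of $x$ and $\bar x$. At an umbilic contact it has no terms $1,x,\bar x,x^2,\bar x^2$, so it equals $|x|^2(c_0+2\operatorname{Re}c_1x+c_2|x|^2)$. Either $c_0>0$, or $c_0=c_1=0<c_2$. This gives (4) with $m=1$ or $m=2$. ∎

The hulls of ellipsoids, cones, triangles and segments found in [1] belong to this class, and Result 4 determines all its realizable members.

### C. A cubic example

Beyond ellipsoids, umbilic contact is not enough. Let $E_{ab}$ be matrix units, let $0\le\gamma\le1$, and take

$$T_3=\operatorname{diag}(1,0,\tfrac12),\qquad T_1+iT_2=\tfrac12(E_{12}+E_{31}+\gamma E_{23}).$$

Then

$$\det(1-\mathbf n\cdot\mathbf T)=(1-n_3)\,U(n_3)-\tfrac{\gamma}{32}\operatorname{Re}(n_1+in_2)^3,\tag{5}$$

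where $U=1-\frac{n_3}2-\frac{1+n_3}{16}\big[2-\frac{n_3}2+\gamma^2(1-n_3)\big]\ge\frac14$.

The determinant is at least $\frac3{16}(1-n_3)$, and the lower $2\times2$ block of $1-\mathbf n\cdot\mathbf T$ is positive definite. Hence $K$ lies in the ball and touches it only at the north pole, with a simple eigenvalue. The contact is umbilic for every $\gamma$, but the cubic term violates (4) unless $\gamma=0$.

For $\gamma>0$, no qudit-qubit state of any dimension has this steering set, although every contraction $tK$ with $0<t<1$ comes from a separable state. For $\gamma=0$ the set is realizable. The displayed triple is still unphysical, since $R\ge0$ would force one of $T_1\pm iT_2$ to annihilate $e_1$.

## IV. Conclusions

When the qudit dimension is free, complete positivity places no restriction on a numerical range inside the open Bloch ball. At nondegenerate contacts with the sphere, its whole effect is the local condition (4). Separability and the PPT property lead to the same sets, namely those that meet the sphere only at corners.

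Two questions remain open. We have not classified the sets outside Result 4 that have a non-corner contact and no triple satisfying the hypothesis of Result 3. Also, the proof of Result 3 gives no explicit bound on the qudit dimension.

## Appendix: Sufficiency in Result 3

### 1. Preparation

Split off the corners. If no pure state remains, Result 1 applies. Otherwise (4) leaves finitely many pure states $\mathbf v_j$, each reached by a unique $\psi_j$, which is not a joint eigenvector.

Replace $T_i$ by the map $H\mapsto\frac12(T_iH+HT_i)$ on Hermitian matrices. The new eigenvalues of $\mathbf n\cdot\mathbf T$ are the means of pairs of old ones, so $h$ and the simplicity of the top eigenvalue are preserved. We may therefore take $\mathbf T$ real symmetric.

For a complex $2\times2$ matrix $X$, put $L(X)=\frac12\operatorname{Tr}X+\frac12\sum_i\operatorname{Tr}(X\sigma_i)T_i$. Then $\langle\psi|L(X)|\psi\rangle=\operatorname{Tr}(X\rho_\psi)$, where $\rho_\psi$ has Bloch vector $\langle\psi|\mathbf T|\psi\rangle$. The cone $C=\{X=X^\dagger:L(X)\ge0\}$ is dual to $K$. With $p=\det L$, define the complex projective varieties

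$$Y=\{y:p(y)=0\}\subset\mathbb P^3,\qquad W=\{(y,\psi):L(y)\psi=0\}.$$

Let $y_j=\frac12(1-\mathbf v_j\cdot\boldsymbol\sigma)=z_jz_j^\dagger$. When working with a fixed $j$, we use a qubit basis with $z_j=e_1$, and write $m$ for the exponent in (4). In this basis $\langle\psi_j|L(X)|\psi_j\rangle=X_{22}$.

Near $y_j$, use the coordinates $y_{11}=1$, $w=y_{12}$, $\tilde w=y_{21}$ and $\delta=\det y$. Simplicity gives $\partial_\delta p>0$ at $y_j$. By (4), $p|_{\delta=0}$ is $(w\tilde w)^m$ times a polynomial that is positive at $y_j$. Thus $Y$ is smooth there, with local parameters $w,\tilde w$, and on it

$$\delta=-(w\tilde w)^m\tau(y).\tag{A1}$$

Here $\tau$ is rational and regular at $y_j$, with $\tau(y^\dagger)=\overline{\tau(y)}$ and $\tau_0=\tau(y_j)>0$. The points of $\partial C$ near $y_j$ are

$$X=\begin{pmatrix}1&x\\ \bar x&|x|^2+\delta_X\end{pmatrix},\qquad\delta_X=-|x|^{2m}\tau(X).\tag{A2}$$

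So $X_{22}=\mu|x|^2+O(|x|^3)$, where $\mu=1-\tau_0$ if $m=1$ and $\mu=1$ otherwise. Second-order perturbation theory gives

$$\mu|x|^2=\big\|L(y_j)^{-1/2}L(xE_{12}+\bar xE_{21})\psi_j\big\|^2,$$

with the inverse taken on $\psi_j^\perp$. As $\psi_j$ is not a joint eigenvector, $\mu>0$. Hence

$$L(X)\psi_j=0\iff X\in\mathbb Cy_j.\tag{A3}$$

This follows first for Hermitian $X$, and then for all $X$ because $\mathbf T$ is real. In particular, $X_{22}>0$ for every $X\in C$ that is not a multiple of $y_j$.

### 2. Sums of squares

Take $y$ and $\psi$ of unit norm. Let $\mathcal A$ be the algebra of polynomials in $y,\psi$ and their conjugates that are invariant under both phases. For a Hermitian matrix $M$ over $\mathcal A$, write $M\succeq0$ if $M=\Phi\Phi^\dagger$ on $W$, where the entries of $\Phi$ are holomorphic homogeneous polynomials of common degrees. For families indexed by $X$, we require these degrees to be bounded. A family is called *bounded* if its degrees and coefficients are bounded.

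We use the Catlin–D'Angelo theorem [13]: a Hermitian matrix of bihomogeneous polynomials that is positive definite off the origin factors as $\Phi\Phi^\dagger$ after multiplication by a power of the squared norm. Apply it in the Segre embedding, after adding a large multiple of the squared moduli of the equations of $W$. This gives

$$M>0\text{ on }W\ \Longrightarrow\ M\succeq0.\tag{A4}$$

The implication holds uniformly for bounded families with $M_X\ge\varepsilon>0$. Indeed, the closure of such a family is compact, and each member lies in the interior of a simplex of matrices that are positive on $W$.

Let $f$ be a binary form whose zeros are the row vectors $z_j^\dagger$, with the multiplicities given by (4). Let $\varphi$ be a basis of the span of the polynomials $y\mapsto f(\xi^\dagger y)$, $\xi\in\mathbb C^2$. Put

$$\iota=|\det y|^2+|\varphi|^2,\qquad\Omega=(\operatorname{adj}y)(\operatorname{adj}y)^\dagger+\iota\,1=GG^\dagger.$$

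The columns of $G$ are those of $\operatorname{adj}y$, $(\det y)1$ and $\varphi_i1$, multiplied by monomials to reach a common degree. The zeros of $\iota$ form the disjoint lines $\ell_j=\{\xi z_j^\dagger\}\subset Y$. The only Hermitian point of $\ell_j$ is $y_j$.

We attach a row $F_X$ of linear forms in $y$ to each nonzero $X\in\partial C$. In a small neighborhood $\mathcal N_j$ of $y_j$, normalize $X$ as in (A2) and set $F_X=(a,c,x^mb)$, where

$$a=y_{12}-xy_{11},\qquad b=y_{21}-\bar xy_{11},\qquad c=y_{22}-xy_{21}-\delta_Xy_{11}.$$

Elsewhere take $X$ of unit norm, and let $F_X$ be an orthonormal basis of the linear forms vanishing at $X$.

**Lemma.** *There are a Hermitian $2\times2$ matrix $Q_0$ over $\mathcal A$ and a real $s\in\mathcal A$, positive on all the $\ell_j$, such that on $W$*

$$\operatorname{Tr}(yQ_0)=0,\qquad Q_0\succeq s\Omega,\qquad\operatorname{Tr}(XQ_0)\succeq s|F_X|^2\quad(X\in\partial C).\tag{A5}$$

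We first deduce Result 3 from the Lemma, and then prove it.

### 3. Construction of the state

Consider the alternating form $\omega(X_1,X_2,X_3)=L(X_1)\psi\wedge L(X_2)\psi\wedge L(X_3)\psi$. Let $\eta$ be the sum of $\|\omega\|^2$ over triples of matrix units. By (A3), $\eta>0$ at each $\psi_j$.

On $W$, the form $\omega$ vanishes when one argument is $y$. It is therefore proportional to the determinant $[y,\cdot,\cdot,\cdot]$ of four vectors in $\mathbb C^4$. For matrix units $E,E',E_1,E_2,E_3$ this gives

$$[y,X,E,E']\;\omega(E_1,E_2,E_3)=[y,E_1,E_2,E_3]\;\omega(X,E,E').$$

The right side is linear in $L(X)\psi$, and the forms $[y,X,E,E']$ span all linear forms in $y$ that vanish at $X$. Using (A4) and $L(X)^2\le\text{const}\cdot L(X)$, we obtain a constant $c_1$ with

$$\eta|F_X|^2\preceq c_1\operatorname{Tr}(X\rho_\psi)\qquad(X\in\partial C).\tag{A6}$$

Define $Q=\eta Q_0+N\iota^2\rho_\psi$, so that $\operatorname{Tr}(yQ)=0$ on $W$. Since $s>0$ where $\iota=0$, for large $N$ we have

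$$\operatorname{Tr}(XQ)\succeq\eta\,(s+N\iota^2/c_1)\,|F_X|^2\succeq0.\tag{A7}$$

To prove $Q\succeq0$, fix $c_2$ with $\Omega\preceq c_2$. Choose a continuous $\theta\ge0$ that vanishes near the lines and satisfies $s-\iota+\theta\iota^2>0$ on $W$. By (A3), $\rho_\psi$ is positive definite on $W$ except at the points $(y_j,\psi_j)$. Near those points $\theta=0$ and $\eta>0$. Hence $N\rho_\psi+\eta(1-c_2\theta)>0$ on $W$ for large $N$.

By the Stone–Weierstrass theorem, both strict inequalities persist when $\theta$ is replaced by a nearby strictly positive element of $\mathcal A$. Then

$$\begin{aligned}Q={}&\eta(Q_0-s\Omega)+\eta\iota(\Omega-\iota)+\eta\theta\iota^2(c_2-\Omega)\\&+\eta(s-\iota+\theta\iota^2)\Omega+\iota^2\big[N\rho_\psi+\eta(1-c_2\theta)\big],\end{aligned}$$

and every term is $\succeq0$. Thus $Q=\Phi\Phi^\dagger$, with $\Phi\ne0$ wherever $\iota\neq0$. Raise the degrees of $\Phi$ to match those in (A7), and regard $\Phi$ as a vector in $\mathbb C^2\otimes\mathbb C^r$.

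For an irreducible component $W'$ of $W$, let $\mathcal H'$ be the span of $\Phi(W')$. Entangle a qudit maximally with $\mathcal H'$ and trace out $\mathbb C^r$. The steering set $K'$ of the resulting state is the convex hull of the qubit reductions of unit vectors in $\mathcal H'$.

By (A7), $\langle\Phi|X\otimes1|\Phi\rangle$ is a holomorphic sum of squares on $W'$. Hermitian polynomial identities on an irreducible variety polarize, so $X\otimes1$ is nonnegative on all of $\mathcal H'$. This holds for every $X\in\partial C$, hence $K'\subset K$.

Conversely, let $X\in\partial C$ be a multiple of no $y_j$, and take $\psi\in\ker L(X)$. Then $\Phi(X,\psi)\ne0$, and its qubit reduction $\rho$ satisfies $\operatorname{Tr}(X\rho)=0$. So all but finitely many supporting planes of $K$ touch some $K'$. By continuity of support functions, $K$ is the convex hull of the sets $K'$, and is a steering set.

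### 4. Reduction of the Lemma to a local statement

It suffices to find, for each $q\in\ell_j$, a pair $(Q,s)$ that satisfies (A5) and has $s(q)>0$. Finitely many such pairs can then be summed, with strictly positive weights in $\mathcal A$ that approximate a partition of unity on the lines.

Everything below depends only on $y$, and identities are taken modulo $p$ and $\bar p$. We will construct

$$Q=GHG^\dagger,\qquad H(q)>0,\qquad\operatorname{Tr}(yQ)=0,\tag{A8}$$

and a bounded family $H_X$ with

$$\operatorname{Tr}(XQ)=F_XH_XF_X^\dagger,\qquad H_X(q)\ge\varepsilon>0.\tag{A9}$$

For $s=\varepsilon'-N(1-|\langle q,y\rangle|^2)$, with $\varepsilon'$ small and $N$ large, the matrices $H-s$ and $H_X-s$ are uniformly positive. Then (A4) gives (A5). Three observations simplify the task.

*(i) Equation (A8) implies the identity in (A9) for some bounded $H_X$, not necessarily positive at $q$.* For $X\in\mathcal N_j$, put $z=(1,\bar x)^T$. Then $\operatorname{Tr}(XQ)=z^\dagger GHG^\dagger z+\delta_XQ_{22}$. At $a=c=0$, the polynomials $z^\dagger\operatorname{adj}y=(c+\delta_Xy_{11},-a)$, $\det y$ and $\varphi$ all have coefficients $O(|x|^m)$.

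Expand $\operatorname{Tr}(XQ)$ in products of a monomial in $(y_{11},a,b,c)$ and a conjugate monomial. Each coefficient carries a factor $O(|x|^m)$ for each of the two monomials that is free of $a$ and $c$. Setting $y=X$ in $\operatorname{Tr}(yQ)=0$, with $\bar y$ kept independent, shows that the terms whose holomorphic monomial is a pure power of $y_{11}$ sum to zero on $Y$. The same holds on the conjugate side. Every remaining monomial contains $a$, $c$ or $b$, and in the last case the factor $x^m$ is available. Outside the $\mathcal N_j$, the same argument works without the factors $x^m$.

*(ii) Denominators are harmless.* In (A8) we may use rational functions regular at $q$, since clearing denominators multiplies $Q$ by an element of $\mathcal A$ that is positive at $q$. In (A9) they may even depend on $X$. Indeed, suppose $\pi_X\operatorname{Tr}(XQ)=F_XH'_XF_X^\dagger$, with bounded families, $\pi_X$ real, $\pi_X(q)=1$ and $H'_X(q)\ge\varepsilon$. With $H_X$ from (i), the matrix $H'_X+(1-\pi_X)H_X$ satisfies (A9).

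*(iii) Any local generators may replace $G$ or $F_X$.* Suppose $G'=GM_1$, $G=G'M_2$ and $Q=G'H'G'^\dagger$ with $H'(q)>0$. Then $H=M_1(H'-\varepsilon M_2M_2^\dagger)M_1^\dagger+\varepsilon$ works for small $\varepsilon$.

### 5. Local solutions

Let $g$ be a local coordinate vanishing on $\ell_j$, specified below, and put $\gamma=(-g,1)^T$. We take

$$Q=\gamma\gamma^\dagger-\alpha\,e_1\gamma^\dagger-\bar\alpha\,\gamma e_1^\dagger+\beta\,e_1e_1^\dagger,$$

with $\beta$ real and $\alpha(q)=\beta(q)=0$. For $X$ as in (A2),

$$\operatorname{Tr}(XQ)=|x-g|^2-\alpha(\bar x-\bar g)-\bar\alpha(x-g)+\beta+\delta_X.\tag{A10}$$

For every $X$, the value of $\operatorname{Tr}(XQ)$ at $q$ is $X_{22}$. Outside any neighborhood of $y_j$ in $\partial C$, both $X_{22}$ and $|F_X(q)|$ are bounded below. There (A9) follows from (ii) with $\pi_X=|F_X|^2/|F_X(q)|^2$. It remains to prove (A8), and (A9) for $X$ near $y_j$.

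**Case $q\neq y_j$.** Use the chart $y_{21}=1$ and set $g=y_{22}$, so that $\delta=\det y=y_{11}g-y_{12}$. The columns of $G$ generate the same local module as $G'=(\gamma,\delta e_1,g^me_1)$. With $D=1-\bar gy_{11}$ and $P=\bar g\delta+y_{11}\beta$, one finds

$$\operatorname{Tr}(yQ)=P+\delta\bar\alpha-D\alpha.$$

This vanishes for

$$\beta=N(|\delta|^2+|g|^{2m}),\qquad\alpha=\frac{\bar DP+\delta\bar P}{|D|^2-|\delta|^2}.$$

Here $\alpha=\alpha_1\delta+\alpha_2g^m$ with $\alpha_1(q)=\alpha_2(q)=0$. Thus $Q=G'H'G'^\dagger$ with $H'(q)=\operatorname{diag}(1,N,N)$, which proves (A8).

In this chart $c=g-x-\delta_Xy_{11}$ and $a=y_{11}(g-x)-\delta$, while $b$ is a unit at $q$ for small $x$. So $F_X$ may be replaced by $(u_1,u_2,u_3)=(g-x,\delta,x^m)$. In these generators, the coefficient matrix of (A10) at $q$ is that of the form

$$|u_1|^2+N|u_2|^2+N|u_3+x^{m-1}u_1|^2-\tau(X)|u_3|^2.$$

At $x=0$ this form is positive definite for large $N$, because $\tau_0<1$ when $m=1$. It remains so for $X$ near $y_j$, which proves (A9).

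**Case $q=y_j$.** Use the chart $y_{11}=1$, and set $g=w$ and $\zeta=\tilde w-\bar w$. By (A1), we may take $G'=(\gamma,w^me_1)$. Now

$$\operatorname{Tr}(yQ)=\delta-\alpha\zeta+\beta.$$

The function $\operatorname{Im}\tau$ vanishes on the diagonal $y=y^\dagger$ of $Y\times Y$, whose local ideal is $(\zeta,\bar\zeta)$. Hence there is a regular $\kappa$ for which $\tau+\zeta\kappa$ is real. With $\chi=(\tilde w^m-\bar w^m)/\zeta$, set

$$\alpha=w^m(\bar w^m\kappa-\tau\chi),\qquad\beta=|w|^{2m}(\tau+\zeta\kappa).$$

Then $\operatorname{Tr}(yQ)=\delta+(w\tilde w)^m\tau=0$. The value $\chi_0=\chi(q)$ is $1$ if $m=1$ and $0$ otherwise. The matrix of $Q$ in the generators $G'$ has the value

$$H'(q)=\begin{pmatrix}1&\tau_0\chi_0\\ \tau_0\chi_0&\tau_0\end{pmatrix},$$

with determinant $\mu\tau_0>0$. This proves (A8).

For (A9), treat $X$, $y$ and $y^\dagger$ as independent points of $Y$ near $y_j$. The local ring of $Y^3$ is regular, with parameters $x,\bar x,a,b,\bar a,\bar b$, where $a=w-x$ and $b=\tilde w-\bar x$.

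Modulo $a$, expression (A10) is divisible by $x^m$, because $\alpha$, $\beta$ and $\delta_X$ are. It is also divisible by $b$, because it vanishes at $y=X$. So it lies in the ideal $(a,x^mb)$, and by reality in the conjugate ideal. These are monomial ideals in disjoint sets of parameters, so their intersection is their product:

$$\operatorname{Tr}(XQ)=(a,x^mb)\,H'_X\,(a,x^mb)^\dagger,$$

with $H'_X$ regular and Hermitian. The same divisibility argument puts $c=\delta-\delta_X+\tilde wa$ in $(a,x^mb)$, so these two generators may replace $F_X$.

Setting $x=\bar x=0$ in (A10) shows that the first diagonal entry of $H'_X$ equals $\mu>0$ at the base point $X=y=y_j$. Finally, replace $\kappa$ by $\kappa+N\bar\zeta$. This preserves (A8) and adds

$$N|w|^{2m}\big(|b|^2-|a|^2\big)$$

to (A10). At the base point it changes $H'_X$ by $\operatorname{diag}(0,N)$. For large $N$ the matrix is positive definite there, and hence $H'_X(q)\ge\varepsilon$ for $X$ near $y_j$. This proves (A9), the Lemma and Result 3. ∎
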